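\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cs}{$\mathrm{C}^*$}
\newcommand{\dn}{\dim_{\mathrm{nuc}}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Twisted homeomorphisms of arbitrary compact metric spaces]{Regularity for $\mathrm{C}^*$-algebras of twisted homeomorphisms of arbitrary compact metric spaces}
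\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Cuntz--Pimsner algebra of a homeomorphism of a compact metric space twisted by a vector bundle, assuming neither finite dimension nor aperiodicity. If the bundle has rank at least two somewhere on each orbit, the algebra is $\ZZ$-stable and has nuclear dimension one. In particular, a minimal homeomorphism of an infinite space gives a Kirchberg algebra unless the twist is a line bundle.

When the rank is at least two everywhere, the orbit-breaking subalgebra at an arbitrary closed set has nuclear dimension between $\dim N$ and $\dim N+2$, where $N$ is the set of non-recurrent breaking points. It is $\ZZ$-stable exactly when $N$ is empty. For mixed rank we obtain a similar estimate under an extra hypothesis, and show by example that some such hypothesis is necessary.
\end{abstract}

\maketitle
\tableofcontents

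\section{Introduction}

A homeomorphism $\alpha$ of a compact metric space $X$ and a vector bundle $\V$ over $X$ determine a \cs-correspondence $\E=\Gamma(\V,\alpha)$ over $C(X)$: the module of sections, with the left action twisted by $\alpha$. Its Cuntz--Pimsner algebra $\OO(\E)$ generalises both the crossed product $C(X)\rtimes_\alpha\Z$ and the Cuntz algebras. Each closed set $Y\subset X$ gives an orbit-breaking subalgebra $\OO(\E_Y)$, where $\E_Y=C_0(X\setminus Y)\E$. All these algebras are separable, unital and nuclear, and satisfy the UCT. For the Elliott classification programme, the remaining question is whether they have finite nuclear dimension or absorb the Jiang--Su algebra $\ZZ$.

Adamo, Archey, Forough, Georgescu, Jeong, Strung and Viola proved that $\OO(\E)$ has finite nuclear dimension when $\dim X<\infty$ and $\alpha$ is aperiodic \cite[Theorem 5.3]{A}. For minimal $\alpha$ they deduced classification and a dichotomy: the algebra has stable rank one if $\V$ is a line bundle, and is purely infinite otherwise. Kettner extended the classification to minimal partial homeomorphisms of finite dimensional spaces \cite{KI,KII}. He also found that in higher rank the orbit-breaking subalgebras are stably finite, and so cannot be treated as large subalgebras. Periodic points on finite dimensional spaces were handled, for crossed products, by Hirshberg and Wu \cite{HW1,HW2}.

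For line bundles, a dimension hypothesis of some kind is unavoidable \cite{GK}. In the minimal case Forough, Jeong and Strung obtained $\ZZ$-stability from the small boundary property \cite{FJS}, and for the trivial line bundle this property is also necessary \cite{OAI2}. For non-trivial bundles of higher rank, the results known to us assume $\dim X<\infty$. There is a reason for caution here. The gauge-fixed subalgebra is a continuous field of UHF algebras, and over an infinite dimensional space such a field need not be $\ZZ$-stable \cite{HRW}. (For crossed products of trivial fields with $\ZZ$-stable fibre, see \cite{Buck}.)

In this paper we show that in higher rank both hypotheses of \cite[Theorem 5.3]{A} can be discarded. If $\V$ has rank at least two somewhere on every orbit, then
\[ \OO(\E)\cong\OO(\E)\otimes\ZZ\qquad\text{and}\qquad\dn\OO(\E)=1 \]
for every $X$ and every $\alpha$. So the purely infinite half of the dichotomy, and the classification that comes with it, hold over all infinite compact metric spaces.

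Breaking orbits can make the dimension of $X$ visible again, and we determine when this happens. Suppose the rank is at least two everywhere. Let $N$ be the set of $y\in Y$ whose forward orbit either meets $Y$ again or fails to accumulate at $y$. Then
\[ \dim N\le\dn\OO(\E_Y)\le\dim N+2, \]
and $\OO(\E_Y)$ is $\ZZ$-stable if and only if $N=\emptyset$.

For mixed rank there is a similar estimate. It also involves the quotient belonging to the orbits along which $\V$ is a line bundle, and it needs any one of three hypotheses. One would like to omit these and have a criterion for finite nuclear dimension in terms of the dynamics and the rank function alone. We prove that no such criterion exists.

Two things are left open. We do not close the additive gap in the estimates, and we prove nothing new about the line bundle quotient. Our upper bounds for non-simple algebras use the recent theorem that $\dn(A\otimes\ZZ)\le1$ for all separable nuclear $A$ \cite{OAI1}. The results on $\ZZ$-stability, pure infiniteness and classification do not depend on it.

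\subsection*{Summary of the paper}
Section~\ref{sec.prelim} fixes notation and lists the results we quote. In Section~\ref{sec.shift} we replace the Rokhlin towers of \cite{A} by a noncommutative Bernoulli shift built from endomorphisms of the bundle. Theorems of Dadarlat--Toms and Szab\'o then give $\ZZ$-stability for unbroken orbits, \textbf{Proposition~\ref{prop.nosources}}.

Section~\ref{sec.towers} treats points with a finite past. We use recurrence to move them, almost centrally, to points with a long past, \textbf{Proposition~\ref{prop.SI}}. This step is modelled on property (SI) of Matui and Sato \cite{MS}. Section~\ref{sec.dim} combines the two constructions to prove the estimate in higher rank, \textbf{Theorem~\ref{thm.higher}}.

In Section~\ref{sec.general} a first return map gives the main theorem, \textbf{Theorem~\ref{thm.main}}. The statements displayed above are \textbf{Corollaries~\ref{cor.global} and~\ref{cor.broken}}. We also remove aperiodicity from \cite[Theorem 5.3]{A} for all bundles, \textbf{Corollary~\ref{cor.finite}}, and obtain classification, \textbf{Theorem~\ref{thm.class}}. Section~\ref{sec.example} contains the counterexample, \textbf{Theorem~\ref{thm.example}}.

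\section{Preliminaries}\label{sec.prelim}

Throughout, $X$ is a compact metric space and vector bundles are Hermitian with non-zero fibres. We use the conventions $\dim\emptyset=-1$ and $\dn0=-1$, and we regard the zero algebra as $\ZZ$-stable.

\subsection{Twisted partial homeomorphisms}
A \emph{system} $(X,\theta,\V)$ consists of a homeomorphism $\theta$ from an open set $U\subset X$ onto an open subset of $X$, and a vector bundle $\V$ over $U$. Write $U_n$ for the domain of $\theta^n$, $n\in\Z$. As in \cite{KI}, the sections of $\V$ vanishing at infinity form a correspondence over $C(X)$, with $f\xi=\xi(f\circ\theta)$. Its Katsura ideal is $C_0(U_{-1})$. Its Cuntz--Pimsner algebra $B$ is separable, unital, nuclear and satisfies the UCT \cite{Kat}. The algebra $\OO(\E_Y)$ arises when $\theta$ is the restriction of $\alpha$ to $X\setminus\alpha^{-1}(Y)$. We allow $Y=\emptyset$.

For $n\ge0$ let $\V^{(n)}$ be the bundle over $U_n$ with fibres $\V_{\theta^{n-1}x}\otimes\dots\otimes\V_x$. Its compactly supported sections are elements of $B$, and satisfy $\xi^*\eta=\langle\xi,\eta\rangle$ and $f\xi=\xi(f\circ\theta^n)$. Every $f\in C_c(U_{-n})$ is a finite sum of products $\xi\eta^*$ of such sections.

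We regard bounded Borel functions, and bounded continuous sections over open sets, as elements of $B^{**}$. An orthonormal frame $(t_\mu)$ of $\V^{(n)}$ over an open set $O\subset U_n$ then satisfies
\[ t_\mu^*t_\nu=\delta_{\mu\nu}1_O,\qquad\sum_\mu t_\mu t_\mu^*=1_{\theta^n(O)}. \]
A \emph{generator} is a contraction in $B$ which is a function, a compactly supported section of $\V$, or the adjoint of such a section. A set of generators is \emph{supported in} $K$ if all the sections involved are.

The \emph{depth} of $x$ is $\dep(x)=\sup\{n\ge0\mid x\in U_{-n}\}$. The points of depth zero are the \emph{sources}; they form a compact set $S$. A point $x$ is \emph{recurrent} if it lies in $U_n$ for all $n\ge0$ and $\theta^{n_j}x\to x$ for some $n_j\to\infty$. This depends only on the orbit of $x$. Let $N$ be the set of non-recurrent sources. Points of finite depth are not periodic, so $N$ is the union of the compact sets
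\[ N_j=\{x\in S\mid \operatorname{dist}(\theta^nx,x)\ge1/j\text{ whenever }n\ge1\text{ and }x\in U_n\}. \]

If $S_0\subset S$ is closed, then $B$ acts by creation operators on the \emph{Fock module over $S_0$}, the Hilbert $C(S_0)$-module
\[ \bigoplus_{n\ge0}\Gamma_0(\V^{(n)}|_{S_0\cap U_n}). \]
A function $f$ acts on the $n$th summand as $f\circ\theta^n$. The representation is covariant because $C_0(U_{-1})$ annihilates the summand $n=0$.

\subsection{Quoted results}
Fix a free ultrafilter $\omega$. Let $Z_k$ be the dimension drop algebra of functions $[0,1]\to M_k\otimes M_{k+1}$ with values in $M_k\otimes1$ at $0$ and in $1\otimes M_{k+1}$ at $1$. All \cs-algebras in (F1), and the algebra $B$ in (F2), are separable.

\begin{enumerate}
\item[(F1)] Nuclear dimension is invariant under stable isomorphism and does not increase on passing to quotients or hereditary subalgebras. We have $\dn C(X)=\dim X$ and $\dn A\le\dn J+\dn A/J+1$, and nuclear dimension zero means AF \cite{WZ}. Moreover, $\ZZ$-stability passes to stably isomorphic algebras, quotients, hereditary subalgebras and extensions \cite{TW1}.

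\item[(F2)] The algebra $Z_k$ is semiprojective and embeds unitally in $\ZZ$, and $\ZZ$ is a unital inductive limit of such algebras \cite{JS,ELP,JW}. A unital algebra $B$ is $\ZZ$-stable if every $Z_k$ maps unitally to $B_\omega\cap B'$ \cite[Proposition 2.2]{TW2}. By \cite[Proposition 5.1]{RW}, $Z_k$ maps unitally to a unital \cs-algebra if and only if that algebra admits a c.p.c.\ order zero map $\varphi$ from $M_k$ and an element $s$ with
\begin{equation}\label{eq.RW}
s^*s=1-\varphi(1),\qquad\varphi(e_{11})s=s.
\end{equation}

\item[(F3)] If $D$ is separable, unital and subhomogeneous without characters, then $D^{\otimes\mathbb N}$ is $\ZZ$-stable \cite[Theorem 1.1]{DT}.

\item[(F4)] Every automorphism $\beta$ of $\ZZ$ is equivariantly $\ZZ$-stable \cite{Sz}. In particular $\ZZ$ embeds unitally in the $\beta$-fixed points of $\ZZ_\omega$.

\item[(F5)] If $a$ is a positive endomorphism of a vector bundle over a compact metric space $W$, of rank greater than $\dim W$ at each point, then there is a section $\eta$ such that $a\eta$ vanishes nowhere. Indeed, the trivial rank one projection is Cuntz subequivalent to $a$ by \cite[Theorem 4.6]{Toms}.

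\item[(F6)] If $A$ is separable and nuclear, then $\dn(A\otimes\ZZ)\le1$ \cite{OAI1}.

\item[(F7)] In a compact metric space, a countable union of compact sets of dimension at most $n$ has dimension at most $n$. If a subset has dimension at most $n$ and $(G_v)$ is a finite open cover of the space, then the subset is covered by open sets $G_{l,v}\subset G_v$, $0\le l\le n$, which are pairwise disjoint for each fixed $l$. These follow from the sum and decomposition theorems \cite{Eng}.
\end{enumerate}

\section{A Bernoulli shift inside the Cuntz--Pimsner algebra}\label{sec.shift}

Let $T$ be the space of projections of rank at least two in some matrix algebra, so that $T$ is a finite union of Grassmannians. Let $\mathscr T$ be the tautological bundle over $T$ and put $D=\Gamma(\End\mathscr T)$. This is a subhomogeneous algebra without characters. A positive element of $D^{\otimes m}$ is full exactly when it vanishes nowhere on $T^m$.

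\begin{definition}
A system is \emph{admissible} if $\V$ is the tensor product of a pullback of some such $\mathscr T$ with a line bundle $\mathscr L$ over $U$, and either $\mathscr L$ is trivial or $\dim S<\infty$.
\end{definition}

In Sections~\ref{sec.shift}--\ref{sec.dim} we fix an admissible system and write $B$ for its algebra.

Partition $U$ into countably many Borel sets, each contained in a trivialising open set, and cut down orthonormal frames accordingly. This gives partial isometries $u_i\in B^{**}$ with orthogonal ranges and $\sum u_iu_i^*=1_{U_{-1}}$. The formula $\sigma(z)=\sum u_izu_i^*$ defines a $^*$-endomorphism of $B^{**}\cap C(X)'$. For a function $f$, the element $\sigma(f)$ is $f\circ\theta^{-1}$ extended by zero. For every section $\xi$ of $\V^{(j)}$ we have
\begin{equation}\label{eq.sigma}
\sigma^j(z)\xi=\xi z .
\end{equation}

The algebra $D$ acts unitally on $\V$ by bundle endomorphisms. Extending the representation of $\Gamma_0(\End\V)$ in $B$ to multipliers gives a $^*$-homomorphism $\iota\colon D\to B^{**}\cap C(X)'$. By \eqref{eq.sigma}, the range of $\sigma$ commutes with $\xi\eta^*$ for all sections $\xi,\eta$ of $\V$, and hence with $\iota(D)$. So there are $^*$-homomorphisms
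\[ \iota_m\colon D^{\otimes m}\to B^{**}\cap C(X)',\qquad\iota_m(y_1\otimes\dots\otimes y_m)=\prod_{j=1}^m\sigma^{j-1}(\iota(y_j)), \]
with $\iota_m(1)=1_{U_{-m}}$. On sections of $\V^{(n)}$, $n\ge m$, the element $\iota_m(y)$ acts as $y$ on the first $m$ tensor factors. In particular $f\iota_m(y)\in B$ for $f\in C_0(U_{-m})$.

Call $y\in D^{\otimes m}$ \emph{$\delta$-invariant} if $\|y\otimes1-1\otimes y\|\le\delta$ in $D^{\otimes(m+1)}$. Since $\sigma(\iota_m(y))=\iota_{m+1}(1\otimes y)$, such an element satisfies
\begin{equation}\label{eq.drift}
\|(\iota_m(y)-\sigma^j(\iota_m(y)))1_{U_{-m-j}}\|\le j\delta,\qquad j\ge0.
\end{equation}

\begin{lemma}\label{lem.central}
Let $y\in D^{\otimes m}$ be a $\delta$-invariant contraction. Let $f\in C_c(U_{-m})$ satisfy $0\le f\le1$, and suppose $|f\circ\theta-f|\le\epsilon$ on a set $K\subset U$. Then $\|[f\iota_m(y),a]\|\le\epsilon+\delta$ for every generator $a$ supported in $K$.
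\end{lemma}

\begin{proof}
The element $z=f\iota_m(y)$ commutes with functions. For a section $\xi$ supported in $K$ we have $[z,\xi]=(z-\sigma(z))1_{\theta(K)}\xi$, and
\[ z-\sigma(z)=(f-\sigma(f))\iota_m(y)+\sigma(f)(\iota_m(y)-\sigma(\iota_m(y))). \]
As $\sigma(f)$ vanishes off $U_{-m-1}$, the estimate follows from \eqref{eq.drift}. For $\xi^*$, apply this to $y^*$.
\end{proof}

\begin{lemma}\label{lem.model}
For every $k\ge2$ and $\delta>0$ there are $m\ge1$, a c.p.c.\ order zero map $\varphi_0\colon M_k\to D^{\otimes m}$, and elements $s_0,z_0\in D^{\otimes m}$ such that
\begin{enumerate}
\item $\varphi_0$ and $s_0$ satisfy \eqref{eq.RW},
\item $s_0$ and all $\varphi_0(a)$ with $\|a\|\le1$ are $\delta$-invariant,
\item $z_0$ is positive and full, $\varphi_0(e_{11})z_0=z_0$ and $s_0^*z_0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\varphi,s$ satisfying \eqref{eq.RW} in $Z_k$. In the fibre $M_k$ at $0$, the map $\varphi$ is a scalar multiple of an automorphism, and \eqref{eq.RW} forces the scalar to be $1$ and $s$ to vanish. After reparametrising $[0,1]$, we may assume that $\varphi$ is a unital homomorphism and $s=0$ on $[0,1/2]$. Multiply $\varphi(e_{11})$ by a scalar bump function supported in $[0,1/2]$. This gives a positive $z\in Z_k$ of norm one with $\varphi(e_{11})z=z$ and $s^*z=0$.

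Apply (F4) to the shift $\beta$ on $\ZZ^{\otimes\Z}\cong\ZZ$ and use semiprojectivity. We obtain a unital $^*$-homomorphism $\rho\colon Z_k\to\ZZ^{\otimes\Z}$ with $\|\rho(z)\|>1/2$ and
\[ \|\beta(\rho(y))-\rho(y)\|<\delta/2\qquad\text{for }y\in\{s\}\cup\{\varphi(a)\mid\|a\|\le1\}. \]
By simplicity, $(\rho(z)-1/2)_+$ is full. By (F3), $\ZZ^{\otimes\Z}$ embeds unitally in $D^{\otimes(\mathbb N\times\Z)}$, where $\beta$ becomes the shift in the second index.

By semiprojectivity again, we can perturb $\rho$ so that it only uses the factors indexed by $[1,p]\times[-p,p]$, for some $p$. If the perturbation is small, the displayed estimate holds with $\delta$ in place of $\delta/2$, and $\rho(z)$ is full. The map $(i,j)\mapsto i(2p+2)+j$ is injective on $[1,p]\times[-p,p+1]$, has positive values, and turns $j\mapsto j+1$ into the shift of $\mathbb N$. Relabel the tensor factors by this map and take the images of $\varphi$, $s$ and $z$.
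\end{proof}

\begin{proposition}\label{prop.nosources}
If $S=\emptyset$, then $B$ is $\ZZ$-stable.
\end{proposition}

\begin{proof}
Here $U_{-m}=X$, so $\iota_m$ is a unital map into $B$. Let $\delta\to0$ in Lemma~\ref{lem.model} and apply Lemma~\ref{lem.central} with $f=1$. This gives a solution of \eqref{eq.RW} in $B_\omega\cap B'$ for every $k$, and (F2) applies.
\end{proof}

The next lemma is the only place where the alternative in the definition of admissibility is used.

\begin{lemma}\label{lem.section}
Let $z_0\in D^{\otimes m}$ be positive and full. There is $n_*\ge m$ with the following property. If $n\ge n_*$ and $C\subset U_n$ is a compact set of bounded depth, then $\V^{(n)}$ has a section $\eta$ such that $\iota_m(z_0)\eta$ vanishes nowhere on $C$.
\end{lemma}

\begin{proof}
On $\V^{(n)}$, the endomorphism $z_0\otimes1$ has rank at least $2^{n-m}$. If $\mathscr L$ is trivial, the bundle and the endomorphism are pulled back from $T^n$, so we can apply (F5) on $T^n$ once $2^{n-m}>n\dim T$. Otherwise $\dim S<\infty$. Since $C$ is contained in finitely many of the sets $\theta^j(S\cap U_j)$, (F7) gives $\dim C\le\dim S$. Once $2^{n-m}>\dim S$, we apply (F5) on $C$ and extend the section.
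\end{proof}

\section{Towers and recurrent points}\label{sec.towers}

The maps $\iota_m$ vanish at points of small depth. We describe $B$ near those points by means of towers, in the manner of \cite{HW1,Gef,KII}. The first step is a continuous substitute for the depth.

\begin{lemma}\label{lem.depth}
For each compact $K\subset U$ and each integer $M\ge1$, there is a continuous function $d\colon X\to[0,M]$ with $d\le\dep$ and $d\circ\theta=\min(d+1,M)$ on $K$.
\end{lemma}

\begin{proof}
Choose $g\in C_c(U)$ with $0\le g\le M$ and $g=M$ on $K$. Define continuous functions by $d_0=0$ and $d_{n+1}=\sigma(\min(g,d_n+1))$. By induction, $d_n\le\min(M,\dep)$ and $d_n=\min(n,d_{n+1})$. Hence $d_M=d_{M+1}$, and $d=d_M$ is as required.
\end{proof}

\subsection{Towers}\label{sub.towers}
Let $\G$ be a finite self-adjoint set of generators, supported in a compact set $K_0\subset U$. Choose an open $\Omega\supset K_0$ whose closure $K$ lies in $U$, and let $d$ be given by Lemma~\ref{lem.depth} for $K$ and some $M$. For an interval $I=[t_0,t_1]$ with $t_1\le M-1$, write $I[j]=[t_0+j,t_1-j]$ and
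\[ K_I^0=K_0\cap d^{-1}(I[1]),\quad\Omega_I=\Omega\cap d^{-1}((t_0,t_1)),\quad K_I=K\cap d^{-1}(I). \]
Then $K^0_I\subset\Omega_I\subset K_I$, and $d\circ\theta=d+1$ on $K_I$. Let $B_I\subset B$ be the \cs-algebra generated by $C(X)$ and the sections supported in $K_I^0$.

For $a\in\G$ we define $a_I\in B_I$ as follows. Functions are unchanged. A section is multiplied by a fixed cut-off function of $d$ which is $1$ on $I[2]$ and vanishes off $I[1]$. We set $(a^*)_I=(a_I)^*$. For a product $a$ of $j$ elements of $\G$, let $a_I$ be the corresponding product. Each generator changes $d$ by at most one, so for a bounded Borel function $c$,
\begin{equation}\label{eq.cut}
ac=a_Ic\quad\text{and}\quad ca=ca_I\qquad\text{if $c$ vanishes off }d^{-1}(I[j+2]).
\end{equation}

An \emph{$I$-segment} is a maximal sequence $x_0,\dots,x_\ell$ such that $x_j\in\Omega_I$ and $x_{j+1}=\theta x_j$ for $j<\ell$. Its points are distinct, and $\ell\le t_1-t_0+1$. The $I$-segments partition $X$.

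By maximality, $x_0\notin\theta(K^0_I)$ and $x_\ell\notin K^0_I$. So every small enough open neighbourhood $O$ of $x_0$ has the following properties. The \emph{levels} $O,\theta(O),\dots,\theta^\ell(O)$ are defined and pairwise disjoint. All but the last lie in $\Omega_I$. The first misses $\theta(K_I^0)$ and the last misses $K_I^0$. The bundles $\V^{(j)}$, $0\le j\le\ell$, are trivial over $O$. We call the union of the levels an \emph{$I$-tower} with base $O$.

Let $p$ be the characteristic function of the tower, and let $(t_\mu)$ be the union of orthonormal frames over $O$ for $\V^{(0)},\dots,\V^{(\ell)}$. Then $t_\mu^*t_\nu=\delta_{\mu\nu}1_O$ and $\sum t_\mu t_\mu^*=p$. If $\mathcal M$ is the matrix algebra with units $e_{\mu\nu}$, we obtain an isomorphism
\[ \Lambda\colon\mathcal M\otimes1_OB^{**}1_O\to pB^{**}p,\qquad\Lambda(e_{\mu\nu}\otimes b)=t_\mu bt_\nu^*. \]
Write $\tilde b=\Lambda(1\otimes b)$. If $b\in C_c(O)BC_c(O)$, then $\tilde b\in B$. If $f$ is a bounded Borel function on $O$, then $\tilde f$ is the function $\theta^jx\mapsto f(x)$ on the tower.

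\begin{lemma}\label{lem.tower}
The projection $p$ commutes with $B_I$, and $pB_I\subset\Lambda(\mathcal M\otimes C_b(O))$. In particular, every $\tilde f$ commutes with $B_I$. There is a $^*$-homomorphism $\ev\colon B_I\to\mathcal M$ such that, for any $b\in B_I$ and $\epsilon>0$,
\[ \|pb-\Lambda(\ev(b)\otimes1_O)\|\le\epsilon \]
once $O$ is small enough.
\end{lemma}

\begin{proof}
A point $x\in K^0_I$ lies in the tower if and only if $\theta x$ does, so $p$ commutes with $B_I$. Let $b$ be a function or a section supported in $K^0_I$. Then $t_\mu^*bt_\nu$ is either zero or the inner product of two bounded continuous sections over $O$. Thus $b\mapsto\Lambda^{-1}(pb)$ is a $^*$-homomorphism from $B_I$ to $\mathcal M\otimes C_b(O)$. Let $\ev$ be its evaluation at $x_0$. The estimate follows from continuity.
\end{proof}

\subsection{Moving recurrent points to large depth}

\begin{proposition}\label{prop.SI}
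For every finite self-adjoint set $\G$ of generators and every $\epsilon>0$, there is $\delta>0$ with the following property. Let $m,\varphi_0,s_0,z_0$ be as in Lemma~\ref{lem.model} for this $\delta$. Let $n_0\ge m$, and let $C$ be a compact set of recurrent points of bounded depth. Then there are a contraction $w\in B$ and a compact set $F\subset U_{-n_0}$ such that
\begin{enumerate}
\item $w=1_Fw$, and $w^*w$ is a function in $C(X)$ equal to $1$ near $C$,
\item $\|[w,a]\|\le\epsilon$ for $a\in\G$,
\item $\|\iota_m(y)w\|\le\epsilon$ for $y=1-\varphi_0(e_{11})$ and for $y=s_0^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an integer $L\ge4/\epsilon$ and put $\delta=\epsilon/(2L+9)$. Suppose the depth is at most $M'$ on $C$. Choose an integer $i_0$ with $i_0L>M'$, and use the notation of Section~\ref{sub.towers} with $M=(i_0+1)L+5$. For $0\le i\le i_0$ put $I_i=[(i-1)L-4,(i+1)L+4]$, and define
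\[ c_i=\cos\frac{\pi(d-iL)}{2L}\quad\text{where }|d-iL|\le L,\qquad c_i=0\quad\text{elsewhere}. \]
Then $\sum c_i^2\le1$, with equality near $C$, and
\begin{equation}\label{eq.tents}
\sum_i|c_i\circ\theta-c_i|^2\le(2/L)^2\quad\text{on }K.
\end{equation}

\emph{Step 1: the towers.} For each $i$, cover $C$ by finitely many $I_i$-towers built around segments through points of $C$. Index them by a finite set $P_i$, with the sets $P_i$ disjoint. Denote the bases by $O_\lambda$ and the top indices by $\ell_\lambda\le2L+9$. We take the bases so small that
\begin{itemize}
\item Lemma~\ref{lem.tower} holds with tolerance $\epsilon/4$ for all $a_{I_i}$, $a\in\G$,
\item $d$ varies by at most $1$ on each level,
\item $\theta^j(O_\lambda)$ is defined and disjoint from $O_\lambda$ for $1\le j\le M'$.
\end{itemize}
The last condition can be met because the base point of each segment is recurrent and not periodic. Shrinking the covers gives compact sets $C_\lambda\subset O_\lambda$, consisting of backward iterates of points of $C$, such that for each $i$ the sets $\theta^j(C_\lambda)$, with $\lambda\in P_i$ and $j\le\ell_\lambda$, cover $C$.

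The points of $C_\lambda$ are recurrent and have depth at most $M'$. The sets $\theta^n(C_\lambda)$, $n\ge0$, are pairwise disjoint. Indeed, a difference of exponents greater than $M'$ is excluded by depth, and a smaller one by the third condition.

\emph{Step 2: the returns.} By recurrence and compactness, $C_\lambda$ is covered by the sets $\theta^{-n}(O_\lambda)$ with $n$ in a finite set $J_\lambda$, whose minimum may be taken as large as we like. Choose these sets one after another. We require their elements to exceed $n_0$ and the number $n_*$ of Lemma~\ref{lem.section}, and different sets to be more than $M'+2L+9$ apart.

For $n\in J_\lambda$, normalising the section from Lemma~\ref{lem.section} gives a unit section $\zeta_{\lambda,n}$ of $\V^{(n)}$ near $C_\lambda$. It is annihilated by $\iota_m(y)$ for both elements $y$ in (3), because $yz_0=0$. Choose positive functions $f_{\lambda,n}\in C_c(O_\lambda\cap\theta^{-n}(O_\lambda))$, supported where $\zeta_{\lambda,n}$ is defined, such that $\beta_\lambda=\sum_nf_{\lambda,n}^2$ is at most $1$ and equals $1$ near $C_\lambda$.

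The compact sets $\theta^{n+j}(C_\lambda\cap\supp f_{\lambda,n})$, with $j\le\ell_\lambda$, are disjoint for distinct triples $(\lambda,n,j)$. For different $\lambda$ their depths differ. For the same $\lambda$ and different $j$ they lie in different levels. The remaining case is Step 1. After cutting the functions down to small neighbourhoods of the sets $C_\lambda$, we may therefore assume that the sets $\theta^{n+j}(\supp f_{\lambda,n})$ are pairwise disjoint. Let $F$ be their union, and put
\[ F_\lambda=\bigcup_{n\in J_\lambda}\theta^n(\supp f_{\lambda,n})\subset O_\lambda,\qquad b_\lambda=\sum_{n\in J_\lambda}\zeta_{\lambda,n}f_{\lambda,n},\qquad W_\lambda=\tilde b_\lambda\in B. \]
Then $W_\lambda^*W_\lambda=\tilde\beta_\lambda$. Moreover $W_\lambda=\tilde1_{F_\lambda}W_\lambda$, and the projections $\tilde1_{F_\lambda}$ are pairwise orthogonal.

Order each $P_i$, and for $\lambda\in P_i$ let $g_\lambda$ be the product of the functions $(1-\tilde\beta_{\lambda'})^{1/2}$ over $\lambda'<\lambda$ in $P_i$. Define
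\[ v_i=\sum_{\lambda\in P_i}W_\lambda g_\lambda,\qquad w=\sum_iv_ic_i. \]
We have $v_i^*v_i=\sum_{\lambda\in P_i}\tilde\beta_\lambda g_\lambda^2=1-\prod_{\lambda\in P_i}(1-\tilde\beta_\lambda)$, which is $1$ near $C$. Since $w^*w=\sum c_i^2v_i^*v_i$, this proves (1).

\emph{Step 3: commutators.} Let $a\in\G$ and write $a_i=a_{I_i}$. Each $W_\lambda$ commutes with the level projections of its tower, so $v_ic_i$ is supported on both sides in $\{|d-iL|\le L+1\}$. By \eqref{eq.cut}, and because $g_\lambda$ commutes with $B_{I_i}$,
\[ [w,a]=\sum_i[v_ic_i,a_i]=\sum_i\sum_{\lambda\in P_i}[W_\lambda,a_i]g_\lambda c_i+\sum_iv_i[c_i,a]. \]
The $v_i$ are contractions with orthogonal ranges, so the last sum has norm at most $2/L\le\epsilon/2$ by \eqref{eq.tents}.

In the tower $\lambda\in P_i$, put $r=pa_i-\Lambda(\ev(a_i)\otimes1_{O_\lambda})$. Then $\|r\|\le\epsilon/4$ and $[W_\lambda,a_i]=[W_\lambda,r]$. As $r$ commutes with $|W_\lambda|=\tilde\beta_\lambda^{1/2}$, the polar decomposition of $W_\lambda$ gives
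\[ [W_\lambda,a_i]^*[W_\lambda,a_i]\le(\epsilon/2)^2\tilde\beta_\lambda. \]
The range of $[W_\lambda,a_i]$ lies under $\tilde1_{F_\lambda}$, since this projection commutes with $a_i$. So the terms of the double sum have orthogonal ranges, and its norm is at most $(\epsilon/2)\|\sum_{i,\lambda}c_i^2g_\lambda^2\tilde\beta_\lambda\|^{1/2}\le\epsilon/2$. This proves (2).

\emph{Step 4: the range.} For $y$ as in (3) we have $\iota_m(y)b_\lambda=0$. By \eqref{eq.sigma}, it follows that $\sigma^j(\iota_m(y))1_{\theta^j(F_\lambda)}w=0$ for $j\le\ell_\lambda$. Therefore
\[ \iota_m(y)w=\Big(\sum_{\lambda,j}\big(\iota_m(y)-\sigma^j(\iota_m(y))\big)1_{\theta^j(F_\lambda)}\Big)w. \]
The summands are orthogonal, and by \eqref{eq.drift} each has norm at most $(2L+9)\delta=\epsilon$.
\end{proof}

\section{Nuclear dimension when the rank is at least two}\label{sec.dim}

\begin{lemma}\label{lem.lower}
We have $\dim N\le\dn B$. If $N\ne\emptyset$, then $B$ is not $\ZZ$-stable.
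\end{lemma}

\begin{proof}
Let $S_0\subset N_j$ be non-empty and compact, of diameter at most $1/(2j)$. Its forward iterates stay at distance at least $1/(2j)$ from it. Hence some function in $C(X)$ acts on the Fock module over $S_0$ as the projection onto the summand $C(S_0)$. The corresponding corner in the image of $B$ is $C(S_0)$. Since $N$ is a countable union of such sets $S_0$, both claims follow from (F1) and (F7).
\end{proof}

For the upper bound we split $B$ centrally into two parts. One is approximated with $\dim N+1$ colours, and the other commutes with a dimension drop algebra.

\begin{proposition}\label{prop.split}
Suppose $n=\dim N<\infty$, and let $k\ge2$. There is a positive contraction $\bar e\in B_\omega\cap B'$, equal to zero if $N=\emptyset$, with the following properties.
\begin{enumerate}
\item There is a c.p.c.\ order zero map $\Phi\colon Z_k\to B_\omega\cap B'$ with $\Phi(1)=1-\bar e$.
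\item There are finite dimensional algebras $\F_t$, c.p.c.\ maps $\psi_t\colon B\to\F_t$, and c.p.c.\ order zero maps $\phi_{l,t}\colon\F_t\to B$, for $t\in\mathbb N$ and $0\le l\le n$, such that $(\sum_l\phi_{l,t}\psi_t(a))_t$ represents $\bar ea$ for every $a\in B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a finite self-adjoint set $\G$ of generators, a number $0<\epsilon<1/2$ and an integer $L\ge1/\epsilon$. Take $\delta\le\epsilon$ as in Proposition~\ref{prop.SI}, and then $m,\varphi_0,s_0,z_0$ as in Lemma~\ref{lem.model}. Use the notation of Section~\ref{sub.towers} with $M=m+4L+3$ and $I=[-L-2,M-1]$.

For $j=1,2,3$, let $c_j$ be the function of $d$ which is $1$ for $d\le m+(j-1)L$, is $0$ for $d\ge m+jL$, and is affine in between. Let $\mathcal H$ be the set of elements $c_3^{1/2}ac_3^{1/2}$, where $a$ is a product of at most $L$ elements of $\G$. By \eqref{eq.cut}, $\mathcal H\subset B_I$.

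\emph{Step 1: a quotient space.} Consider the equivalence relation on $X$ generated by $x\sim\theta x$ for $x\in K_I$. Since $d$ increases by one at each such step, the classes have at most $M+1$ points and the relation is closed. So the quotient $Q$ is compact and metrisable. Let $q\colon X\to Q$ be the quotient map, and regard $C(Q)$ as a subalgebra of $C(X)$. It commutes with $B_I$. For every contraction $f\in C(Q)$,
\begin{equation}\label{eq.slow}
|(c_jf)\circ\theta-c_jf|\le1/L\quad\text{on }K_0.
\end{equation}

Each class is a finite union of $I$-segments. Surround these by disjoint towers for which Lemma~\ref{lem.tower} holds with tolerance $\epsilon$ on $\mathcal H$. As $q$ is closed, the towers contain the preimage of a neighbourhood of the class. By compactness we obtain a finite open cover $(G_v)$ of $Q$, finite dimensional algebras $\F_v$, and $^*$-homomorphisms
\[ \Lambda_v\colon\F_v\to B^{**},\qquad\ev_v\colon B_I\to\F_v, \]
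by taking direct sums over the towers of a class. Functions in $C(Q)$ are constant along the columns of each tower, so they commute with $\Lambda_v(\F_v)$. For $f\in C_c(G_v)$ we have $f\Lambda_v(\F_v)\subset B$ and
\begin{equation}\label{eq.chart}
\|f(b-\Lambda_v(\ev_v(b)))\|\le\epsilon\|f\|,\qquad b\in\mathcal H.
\end{equation}

The set $N^*=\bigcup_{j\ge0}\theta^j(N\cap U_j)$ of non-recurrent points of finite depth is a countable union of compact sets of dimension at most $n$. The map $q$ is injective on any set where $d$ varies by less than one. By (F7), $\dim q(N^*)\le n$, and $q(N^*)$ is covered by open sets $G_{l,v}\subset G_v$, $0\le l\le n$, pairwise disjoint for each $l$. If $N=\emptyset$, there are no such sets.

\emph{Step 2: cut-off functions.} Let $R=q(X\setminus U_{-m})$. Points of $q^{-1}(R)$ have depth less than $m+M$. Hence
\[ C=q^{-1}\Big(R\setminus\bigcup_{l,v}G_{l,v}\Big) \]
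is a compact set of recurrent points of bounded depth. Let $w$ and $F$ be given by Proposition~\ref{prop.SI} for $C$ and $n_0=m+M$. Then $H=Q\setminus q(F)$ is a neighbourhood of $R$, and $C_c(H)w=0$. Choose an open set $G_*\supset q(C)$ such that $w^*w=1$ on $q^{-1}(G_*)$.

Next choose functions on $Q$ with values in $[0,1]$ as follows.
\begin{itemize}
\item Take $f_{l,v}\in C_c(G_{l,v}\cap H)$ and $f_*\in C_c(G_*\cap H)$ whose total sum is at most $1$, and equals $1$ on an open set $H'\supset R$. Put $\gamma=\sum_{l,v}f_{l,v}$.
\item Take $\beta_1,\beta_2\in C_c(H')$ with $\beta_1=1$ near $R$ and $\beta_2=1$ on $\supp\beta_1$.
\item Take $\kappa_1,\kappa_2,\kappa_3\in C_c(G_*\cap H)$ with $\kappa_1=1$ on $\supp f_*$ and $\kappa_{j+1}=1$ on $\supp\kappa_j$.
\end{itemize}
Define
\[ h=1-c_1\beta_1,\quad h'=1-c_2\beta_2,\quad e=c_3\gamma,\quad e'=e\kappa_2,\quad\kappa=c_3\kappa_1. \]
Then $h,h'\in C_c(U_{-m})$ and $hh'=h'$. At a point where $h'<1$ we have $c_3=1$ and $\gamma+f_*=1$, so $e=1$ or $\kappa=1$ there. Altogether,
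\begin{equation}\label{eq.rel}
\begin{gathered}
hw=h'w=w,\qquad ew=\kappa w=0,\qquad w^*w\kappa=\kappa,\qquad w^*we'=e',\\
e'\kappa=e\kappa,\qquad(1-e)(1-\kappa)(1-h')=0.
\end{gathered}
\end{equation}

Put $\varphi=h\iota_m(\varphi_0(\cdot))$ and $s_1=h'\iota_m(s_0)$. The map $\varphi\colon M_k\to B$ is c.p.c.\ order zero, both $\varphi$ and $s_1$ commute with $C(X)$, and $\varphi(e_{11})s_1=s_1$. The element
\[ \chi:=1-\varphi(1)-s_1^*s_1=(1-h'^2)-(h-h'^2)\iota_m(\varphi_0(1)) \]
satisfies $0\le\chi\le1-h'^2$. Finally, put $w_i=\varphi(e_{i1})w$ for $1\le i\le k$.

\emph{Step 3: proof of (1).} Carry out Steps 1 and 2 for an increasing sequence of sets $\G$ which together generate $B$, with $\epsilon\to0$. In this step the same letters denote the resulting elements of $B_\omega$. By \eqref{eq.slow}, Lemma~\ref{lem.central} and Proposition~\ref{prop.SI}, the elements $h,h',e,e',\kappa,s_1,w$ and the range of $\varphi$ lie in $B'$, and
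\[ \varphi(e_{11})w=w,\qquad s_1^*w=0. \]
These relations, \eqref{eq.rel}, and the order zero identity $\varphi(a)\varphi(b)=\varphi(1)\varphi(ab)$ give
\[ w_1=w,\qquad w_i^*w_j=\delta_{ij}w^*w,\qquad\varphi(e_{ij})w_l=\delta_{jl}w_i,\qquad ew_i=\chi w_i=s_1^*w_i=0. \]
Also $s_1w_i=0$, because $s_1^*s_1\le1-\varphi(1)$. Define
\[ \bar e=e+\sum_{i=1}^kw_ie'w_i^*,\qquad s=s_1+w\kappa\chi^{1/2}. \]
Then $\bar e$ is an orthogonal sum of positive contractions, and it commutes with $\varphi$ and $s_1$. It also commutes with $s$, because
\[ \bar e\,w\kappa\chi^{1/2}=we'\kappa\chi^{1/2}=we\kappa\chi^{1/2}=w\kappa\chi^{1/2}\,\bar e. \]
We have $\varphi(e_{11})s=s$ and $1-\varphi(1)-s^*s=(1-\kappa^2)\chi$. By \eqref{eq.rel} and $w_i^*\chi=0$, the last element is annihilated by $1-\bar e$.

Thus $\bar e$ is central in $A_0=\mathrm C^*(1,\bar e,\varphi(M_k),s)$, and \eqref{eq.RW} holds modulo the ideal $J_0=\{x\in A_0\mid(1-\bar e)x=0\}$. By (F2) there is a unital $^*$-homomorphism $Z_k\to A_0/J_0$. Composing it with the order zero map $x+J_0\mapsto(1-\bar e)x$ gives $\Phi$. If $N=\emptyset$, then $\gamma=0$ and so $\bar e=0$.

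\emph{Step 4: proof of (2).} We return to a single stage of the construction. Let $\F=\bigoplus_v\F_v$, extend each $\ev_v$ to a c.p.c.\ map on $B$ by Arveson's theorem, and define
\[ \psi(a)=\big(\ev_v(c_3^{1/2}ac_3^{1/2})\big)_v,\qquad\phi_l^0((b_v)_v)=\sum_vf_{l,v}\Lambda_v(b_v). \]
Each $\phi^0_l$ is c.p.c.\ order zero. If $a$ is a product of at most $L$ elements of $\G$, then \eqref{eq.chart} gives
\begin{equation}\label{eq.approx}
\Big\|\sum_l\phi_l^0\psi(a)-e^{1/2}ae^{1/2}\Big\|\le(n+1)\epsilon.
\end{equation}
Multiplying by $\kappa_2$ gives the same estimate for the order zero maps $\kappa_2\phi_l^0$ and the function $e'$.

It remains to transport the maps $\kappa_2\phi_l^0$ by the $w_i$ while keeping them exactly of order zero. Let $x_i=w_i\kappa_3$, with polar decomposition $x_i=u_i|x_i|$. We have $x_i^*x_j=0$ for $i\ne j$. Since $\|\varphi(e_{11})w-w\|\le\epsilon$ and $w^*w\kappa_3=\kappa_3$, we also have
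\[ (1-2\epsilon)\kappa_3^2\le x_i^*x_i\le\kappa_3^2. \]
Hence $\Theta(b)=\sum_iu_ibu_i^*$ defines a $^*$-homomorphism from $\overline{\kappa_3B\kappa_3}$ to $B$. Its range is annihilated by $\gamma$, because $\gamma w_i=0$. If $\kappa_3b=b$, then
\[ \|(u_i-w_i)b\|=\|(1-|x_i|)b\|\le(2\epsilon)^{1/2}\|b\|. \]
The maps $\phi_l=\phi_l^0+\Theta(\kappa_2\phi_l^0(\cdot))$ are orthogonal sums of c.p.c.\ order zero maps, and so are c.p.c.\ order zero. Along the sequence of Step 3, the estimates above show that $\sum_l\phi_l\psi(a)$ represents $ea+\sum_iw_ie'aw_i^*=\bar ea$ for every product $a$ of the chosen generators. By linearity and continuity, this holds for all $a\in B$.
\end{proof}

\begin{theorem}\label{thm.higher}
Let $B$ be the algebra of an admissible system, and let $N$ be its set of non-recurrent sources. Then
\[ \dim N\le\dn B\le\dim N+2, \]
and $B$ is $\ZZ$-stable if and only if $N=\emptyset$.
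\end{theorem}

\begin{proof}
If $N=\emptyset$, the maps $\Phi$ of Proposition~\ref{prop.split} are unital, hence $^*$-homomorphisms, and $B$ is $\ZZ$-stable by (F2). In view of Lemma~\ref{lem.lower}, only the upper bound remains. We may assume $n=\dim N<\infty$.

Fix a finite subset of $B$ and a tolerance. By (F6), the map $a\mapsto a\otimes1$ from $B$ to $B\otimes\ZZ$ can be approximated on this set through a finite dimensional algebra, using two order zero maps. Cones over finite dimensional algebras are projective, so by (F2) we may replace $\ZZ$ by some $Z_k$.

Apply Proposition~\ref{prop.split} with this $k$. The map $a\otimes z\mapsto a\Phi(z)$ from $B\otimes Z_k$ to $B_\omega$ is c.p.c.\ order zero. Composing with it gives a two-coloured approximation of $a\mapsto(1-\bar e)a$, and projectivity lifts the two order zero maps to sequences of order zero maps into $B$. Add the $n+1$ colours from Proposition~\ref{prop.split}(2). For $\omega$-almost all $t$, this approximates the identity of $B$ on the given set with $n+3$ colours.
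\end{proof}

\section{Bundles of arbitrary rank and classification}\label{sec.general}

Now let $\alpha$ be a homeomorphism of $X$, let $\V$ be any vector bundle over $X$, and let $Y\subset X$ be closed. Put $\E=\Gamma(\V,\alpha)$ and $A=\OO(\E_Y)$, and let $\theta$ be the restriction of $\alpha$ to $X\setminus\alpha^{-1}(Y)$. In this section we use the following notation.
\begin{itemize}
\item $X_+$ is the clopen set where $\V$ has rank at least two, and $p=1_{X_+}$.
\item $X_1$ is the closed invariant set of points whose $\theta$-orbit misses $X_+$, and $A_1$ is the algebra of the system restricted to $X_1$.
\item $S$ is the set of $x\in X_+$ such that $\theta^{-j}x\notin X_+$ whenever $j\ge1$ and $\theta^{-j}x$ is defined.
\item $N$ is the set of points of $S$ which are not recurrent for $\theta$.
\end{itemize}

Let $R_n\subset X_+$ be the open set of points which first return to $X_+$ under $\theta$ at time $n\ge1$. The \emph{first return system} on $X_+$ has domain $\bigcup R_n$, and on $R_n$ its map is $\theta^n$ and its bundle is $\V^{(n)}$. Its sets of sources and of non-recurrent sources are $S$ and $N$.

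\begin{lemma}\label{lem.return}
The corner $pAp$ is isomorphic to the algebra of the first return system, and $A/\overline{ApA}\cong A_1$.
\end{lemma}

\begin{proof}
The sets $\theta^n(R_n)$ are pairwise disjoint. So $C(X_+)$ and the sections of $\V^{(n)}$ over $R_n$ give a covariant representation of the first return system in $pAp$. For $z\in\mathbb T$, multiplying sections of $\V$ by the function $zp+1-p$ induces an automorphism of $A$. These automorphisms implement the gauge action of the first return system, so the representation is faithful by \cite[Theorem 6.4]{Kat}.

The corner is densely spanned by products $\xi\eta^*$, where $\xi$ and $\eta$ are sections of $\V^{(i)}$ and $\V^{(j)}$ supported in a common small open set $O$, with $\theta^i(O),\theta^j(O)\subset X_+$. We may assume that the points of $O$ all first meet $X_+$ at the same time $t\ge0$, and that the line bundle $\V^{(t)}|_O$ has a unit section $u$. Then $\xi\eta^*=(\xi u^*)(\eta u^*)^*$. Both $\xi u^*$ and $\eta u^*$ belong to tensor powers of the first return correspondence, so the representation is onto.

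The ideal $\overline{ApA}$ contains $C_0(X\setminus X_1)$, since a function supported in some $\theta^n(X_+\cap U_n)$, $n\in\Z$, is a limit of sums of elements $\xi p\eta^*$ or $\xi^*p\eta$. It therefore contains the sections which vanish on $X_1$. So the quotient is generated by a covariant representation of the restricted system. The resulting map $A_1\to A/\overline{ApA}$ is inverse to the map given by restriction.
\end{proof}

\begin{theorem}\label{thm.main}
Assume that at least one of the following holds:
\begin{enumerate}
\item[(a)] every $\alpha$-orbit meets $X_+$,
\item[(b)] $\V$ is trivial over $X\setminus X_+$,
\item[(c)] $\dim S<\infty$.
\end{enumerate}
Then
\[ \max\{\dim N,\dn A_1\}\le\dn\OO(\E_Y)\le\dim N+\dn A_1+3. \]
Moreover, $\OO(\E_Y)$ is $\ZZ$-stable if and only if $N=\emptyset$ and $A_1$ is $\ZZ$-stable.
\end{theorem}

\begin{proof}
We check that the first return system is admissible. Its bundle is $\V|_{X_+}\otimes\mathscr L$, where $\mathscr L$ is the tensor product of the line bundles met between two visits to $X_+$. By compactness, $\V|_{X_+}$ is a pullback of some $\mathscr T$. This settles (c), and also (b), where $\mathscr L$ is trivial.

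Under (a), finitely many translates of $X_+$ cover $X$, so the return times are bounded. The first return bundle then embeds in a trivial bundle, and is itself a pullback of some $\mathscr T$.

Thus Theorem~\ref{thm.higher} applies to $pAp$, which is stably isomorphic to $\overline{ApA}$. The result follows from Lemma~\ref{lem.return} and (F1).
\end{proof}

\begin{corollary}\label{cor.global}
Let $\alpha$ be a homeomorphism of a compact metric space, and suppose that $\V$ has rank at least two somewhere on each orbit. Then $\OO(\Gamma(\V,\alpha))$ is $\ZZ$-stable, has no tracial state, and has nuclear dimension exactly one.
\end{corollary}

\begin{proof}
Here $Y=\emptyset$ and (a) holds. Every orbit visits $X_+$ with bounded gaps, so $X_1=S=\emptyset$. Theorem~\ref{thm.main} gives $\ZZ$-stability and $\dn A\le1$. A finite Parseval frame $(\xi_i)$ for the first return bundle satisfies $\sum\xi_i\xi_i^*=p$ and $\sum\xi_i^*\xi_i\ge2p$. As $p$ is full, $A$ has no tracial state. In particular it is not AF.
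\end{proof}

\begin{corollary}\label{cor.broken}
Suppose that $\V$ has rank at least two everywhere, and let $Y\subset X$ be closed. Let $N$ be the set of $y\in Y$ whose forward orbit meets $Y$ again or does not accumulate at $y$. Then $\dim N\le\dn\OO(\E_Y)\le\dim N+2$, and $\OO(\E_Y)$ is $\ZZ$-stable if and only if $N=\emptyset$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm.main}, with $X_+=X$, $S=Y$ and $A_1=0$.
\end{proof}

For $A_1$ we can use a theorem of Hirshberg and Wu. Suppose that $\Z$ acts on a $C(W)$-algebra compatibly with an action on a finite dimensional compact space $W$. Suppose also that the crossed products of the fibres by subgroups of the stabilisers have uniformly bounded nuclear dimension. Then the crossed product has finite nuclear dimension, by \cite[Theorem 10.2]{HW2} and the finiteness of the long thin covering dimension proved in that paper.

When $Y=\emptyset$, the algebra $A_1$ is stably isomorphic to such a crossed product of $C(X_1)\otimes\mathcal K$ \cite{BGR,AEE}. The fibre crossed products are $\mathcal K$ and $\mathcal K\otimes C(\mathbb T)$. Hence
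\begin{equation}\label{eq.HW}
\dn A_1<\infty\qquad\text{if }Y=\emptyset\text{ and }\dim X_1<\infty.
\end{equation}

\begin{corollary}\label{cor.finite}
Let $\alpha$ be any homeomorphism and $\V$ any vector bundle. If the set
\[ \{x\in X\mid\V\text{ has rank one at }\alpha^{-j}x\text{ for all }j\ge1\} \]
is finite dimensional, in particular if $X$ is, then $\OO(\Gamma(\V,\alpha))$ has finite nuclear dimension.
\end{corollary}

\begin{proof}
This set contains $S$ and $X_1$. Apply Theorem~\ref{thm.main}(c) and \eqref{eq.HW}.
\end{proof}

\begin{theorem}\label{thm.class}
Let $\alpha$ be a minimal homeomorphism of an infinite compact metric space $X$, of any dimension, and suppose that $\V$ is not a line bundle. Then $\OO(\E)$ is a unital Kirchberg algebra. If a closed set $Y$ meets each orbit at most once, then $\OO(\E_Y)$ is simple and $\ZZ$-stable. All these algebras have nuclear dimension at most one and are classified by the Elliott invariant.
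\end{theorem}

\begin{proof}
We treat $\OO(\E)$ as the case $Y=\emptyset$. Condition (a) holds by minimality. Each $\theta$-orbit contains a half-orbit of $\alpha$ and is therefore dense, so $X_1=\emptyset$. If $x\in S$, then its backward orbit must be broken. So its forward orbit is not broken, and $x$ is recurrent. Theorem~\ref{thm.main} now gives $\ZZ$-stability.

Simplicity is proved as usual (compare \cite[Corollary 4.17]{KI}). Averaging over unimodular functions, as in the proof of \cite[Proposition 4.5]{A}, shows that a non-zero ideal contains a non-zero element fixed by the gauge action. By \cite[Theorem 6.4]{Kat} it contains a non-zero function. Since all $\theta$-orbits are dense, it contains $1$.

The dimension bound and classification follow from \cite{CETWW}; see \cite[Theorem 5.4]{A}. Finally, $\OO(\E)$ has no tracial state by Corollary~\ref{cor.global}, so it is purely infinite by \cite[Corollary 5.1]{Ror}.
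\end{proof}

\section{An example}\label{sec.example}

The sets $X_1$ and $N$ depend only on the dynamics and on the rank function. We now show that Theorem~\ref{thm.main} fails without (a)--(c). The construction is a subshift in the spirit of Giol and Kerr \cite{GK}, and the obstruction is the Euler class argument of Villadsen and R{\o}rdam \cite{Vil,Ror2}.

\begin{theorem}\label{thm.example}
There are a homeomorphism $\alpha$ of a compact metric space and two vector bundles $\V_0,\V$ with the same rank function, such that $N=\emptyset$, $\dim X_1\le2$ and
\[ \dn\OO(\Gamma(\V_0,\alpha))<\infty,\qquad\dn\OO(\Gamma(\V,\alpha))=\infty. \]
\end{theorem}

\begin{proof}
Let $\Sigma=\mathbb{CP}^1\sqcup\{0,1\}$. Let $\mathscr W$ be the bundle over $\Sigma$ which is the tautological line bundle over $\mathbb{CP}^1$, is $\mathbb C$ over $0$, and is $\mathbb C^2$ over $1$. Put $k_l=l\,2^l\,2^{2^l}$ and $\Xi=\prod_{l\ge1}(\mathbb{CP}^1)^{k_l}$. For $u=(u_{l,i})\in\Xi$, define words over $\Sigma$ by
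\[ E_l=0^lu_{l,1}0^lu_{l,2}\cdots0^lu_{l,k_l}0^l,\qquad P_0=1,\qquad P_l=P_{l-1}E_lP_{l-1}. \]
Let $x(u)\in\Sigma^\Z$ be $0$ at negative indices and begin with each $P_l$ at index $0$. Let $\alpha$ be the left shift, let $X$ be the closure of the union of the orbits of the points $x(u)$, and set $\V_x=\mathscr W_{x_0}$. Then $X_+=\{x\mid x_0=1\}$.

Suppose that a point of $X$ has two letters from $\mathbb{CP}^1$ at distance $j$, with no $1$ between them. In approximating sequences these letters lie in a single block $E_l$ with $l<j$, so the point contains a $1$. Thus points of $X_1$ have at most one letter from $\mathbb{CP}^1$, and $\dim X_1\le2$ by (F7).

In $x(u)$, consecutive letters $1$ are separated by a single block $E_l$, and each such block is followed by $P_{l-1}$. A point of $S$ is a limit of shifts in which the $1$ at index $0$ is either the first $1$ or follows a block $E_l$, with $l\to\infty$. By compactness of $\Xi$, it follows that $S=\{x(u)\mid u\in\Xi\}\cong\Xi$. These points are recurrent, so $N=\emptyset$.

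Let $\V_0$ be trivial of rank two over $X_+$ and trivial of rank one elsewhere. Its algebra has finite nuclear dimension by Theorem~\ref{thm.main}(b) and \eqref{eq.HW}.

Now suppose that $A=\OO(\Gamma(\V,\alpha))$ has nuclear dimension less than $l$. By Robert's theorem \cite{Rob}, if two elements of the Cuntz semigroup of $A$ satisfy $(j+1)a\le jb$ for some $j$, then $a\le lb$. Let $t$ be the length of $P_{l-1}E_l$, and put
\[ W=\{x\in X\mid x_0=x_t=1\},\qquad p'=1_{\alpha^t(W)}. \]
The set $W$ is clopen and contains $S$, and $1_W,p'\le p$. A Parseval frame shows that $p'$ is equivalent to a projection over $C(W)$ representing $\V^{(t)}|_W$. This bundle has rank at least two and is pulled back from a finite dimensional space. So for large $j$, the sum of $j$ copies of it contains a trivial bundle of rank $j+1$. We conclude that $1_W$ is Murray--von Neumann subequivalent to the sum of $l$ copies of $p'$.

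Represent $pAp$ on the Fock module of the first return system over $S$. This is $\bigoplus_{j\in J}\Gamma(\V^{(j)}|_S)$, where $J$ is the set of positions of the letter $1$ in $x(u)$. The projection $1_W$ fixes the unit vector in the summand $j=0$, while $p'$ annihilates the summands with $j<t$. Applying the subequivalence and truncating, we find a nowhere vanishing section of
\begin{equation}\label{eq.bundle}
\bigoplus_{j\in J,\ t\le j\le t'}(\V^{(j)}|_S)^{\oplus l}
\end{equation}
for some $t'$.

Let $h_{a,i}$ be the first Chern class of the tautological bundle on the factor $(a,i)$ of $\Xi$. Each $j$ in \eqref{eq.bundle} lies in the second copy of $P_{a-1}$ within the initial word $P_a$, for exactly one $a\ge l$. At most $2^a$ values of $j$ belong to a given $a$. For each of them, $\V^{(j)}|_S$ is a sum of at most $2^{2^a}$ line bundles. Their Chern classes are non-negative integer combinations of the $h_{a',i}$, in which every $h_{a,i}$ occurs.

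Thus at most $k_a$ line bundles in \eqref{eq.bundle} belong to $a$, and we can assign a different class $h_{a,i}$ to each one. The product of the assigned classes has a positive coefficient in the Euler class of \eqref{eq.bundle}. So that class is non-zero on a finite product of the factors of $\Xi$, which contradicts the existence of the section.
\end{proof}

\end{document}
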